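\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{Next-order asymptotics for $N$-marginal optimal transport with Riesz costs:\\ a short proof by random hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textit{Abstract:} Cotar and Petrache found the second term in the large-$N$ expansion of the $N$-marginal optimal transport problem with cost $\sum_{i\neq j}|x_i-x_j|^{-s}$, for every $0<s<d$ and every marginal density in $L^{1+s/d}(\R^d)$. We give a short, self-contained proof of their theorem, in both its canonical and its grand-canonical form. We cut space along Poisson hyperplanes of random intensity. For a suitable law of the intensity, the interaction lost in the cutting is, on average, exactly a Riesz interaction of smaller exponent acting inside the cells, and the Lieb-Oxford inequality controls it. This identity replaces the Fefferman-Gregg decomposition. It also improves the logarithmic bound in their small oscillations theorem to a power of $N$.

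\section{Introduction}

\subsection{The second-order term}
Let $d\ge1$ and $0<s<d$, and let $\mu$ be a probability measure on $\R^d$ with density $\rho$. For an integer $N\ge2$, set
\[
F^{\mathrm{OT}}_{N,s}(\mu):=\inf_{\gamma_N}\int_{(\R^d)^N}\sum_{i\neq j}\frac{1}{|x_i-x_j|^s}\,d\gamma_N ,
\]
where $\gamma_N$ runs over the symmetric probability measures whose $N$ marginals all equal $\mu$. For $s=1$, $d=3$ this is the strongly correlated limit of Density Functional Theory. The grand-canonical problem prescribes only the mean number of points, which may be any real $N>0$:
\[
F^{\mathrm{OT}}_{\mathrm{GC},N,s}(\mu):=\inf\Big\{\sum_{n\ge2}\lambda_nF^{\mathrm{OT}}_{n,s}(\mu_n):\ \lambda_n\ge0,\ \sum_{n\ge0}\lambda_n=1,\ \mu_n\in\mathcal P(\R^d),\ \sum_{n\ge1}n\lambda_n\mu_n=N\mu\Big\}.
\]
The exchange-correlation energies $E^{\mathrm{xc}}_{N,s}(\mu)$ and $E^{\mathrm{xc}}_{\mathrm{GC},N,s}(\mu)$ are obtained from these two quantities by subtracting the mean field term $N^2\iint|x-y|^{-s}d\mu(x)d\mu(y)$. Cotar and Petrache \cite{CP} proved that both are asymptotic to $-C(s,d)N^{1+s/d}\int\rho^{1+s/d}$. Our purpose is to give a simpler proof.

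\subsection{Comments on the decomposition of the cost}
The limit is local in $\rho$, whereas the cost is not integrable at infinity. The difficulty is therefore to show that space can be cut into small cells, and the interaction between different cells dropped, with little change in the energy. If the cells are random, and $x,y$ share a cell with probability $H(x-y)$, the dropped interaction is $(1-H(x))|x|^{-s}$.

In \cite{CP} the cells are the balls of a multiscale ``Swiss cheese'' packing, following Fefferman \cite{Fef} and Gregg \cite{Gre}. The dropped interaction is corrected so that it becomes positive definite, and a Lieb-Oxford bound is proved for it from estimates on $d+1$ derivatives. We choose the cells so that
\[
H(x)=\frac1{1+|x|^\alpha},\qquad\text{and hence}\qquad \frac{1-H(x)}{|x|^s}=\frac{H(x)}{|x|^{s-\alpha}}.
\]
The interaction \emph{between} cells is then a Riesz interaction \emph{within} cells, and there is no new kernel to estimate.

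\subsection{Link to earlier work}
Lewin, Lieb and Seiringer \cite{LLS1} treated uniform densities for all $0<s<d$, including the equality of the canonical and grand-canonical constants. For $s=1$, $d=3$ they also treated a class of continuous densities, and later obtained quantitative bounds \cite{LLS3}. Their results on nonconstant densities rest on the Graf-Schenker inequality \cite{GS}, a Coulomb estimate which follows the averaging method of Conlon, Lieb and Yau \cite{CLY}. The local density approximations in \cite{Mie,JLM} concern short-range costs, and the one in \cite{CL} concerns $s=1$, $d=3$. For the whole range $0<s<d$ we know of no proof other than that of \cite{CP}.

We borrow several ideas. Averaging over the position of the cells comes from \cite{Fef,CLY,GS}, and averaging over their scale from \cite{Fef,Gre,CP}. The use of grand-canonical states, with subadditivity on one side and an averaged localization on the other, comes from \cite{LLS1,LLS3,CP}. The reserve of independent points in Section \ref{seccan} is similar in spirit to the compensating fluid of \cite{LLS2}. The random cells are also known. Poisson hyperplanes classically give $H(x)=e^{-|x|}$ \cite{Mat}, and generalized Cauchy functions, such as our $H$, are obtained in \cite{SSP} by randomizing the number of hyperplanes. What we believe to be new is the use of this $H$ to localize the Riesz cost exactly, and the proof that results.

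\subsection{Main results}
\begin{theorem}[{\cite[Thm. 1.1]{CP}}]\label{main}
Let $d\ge1$ and $0<s<d$. There is a constant $C(s,d)>0$ such that, for every probability measure $\mu$ with density $\rho\in L^{1+s/d}(\R^d)$,
\[
\lim_{\substack{N\to\infty\\ N\in\N}}\frac{E^{\mathrm{xc}}_{N,s}(\mu)}{N^{1+s/d}}
=\lim_{\substack{N\to\infty\\ N\in\R_+}}\frac{E^{\mathrm{xc}}_{\mathrm{GC},N,s}(\mu)}{N^{1+s/d}}
=-C(s,d)\int_{\R^d}\rho^{1+s/d}(x)\,dx .
\]
\end{theorem}

The proof also gives a rate for piecewise constant densities.

\begin{theorem}\label{rate}
Let $0<\epsilon<d/2$ and $\kappa:=\min\{\epsilon,1\}/(4d)$. Let the density $\rho$ of $\mu$ be a finite linear combination of indicator functions of bounded hyperrectangles. There is $K=K(\rho,d,\epsilon)$ such that, for all $s\in[\epsilon,d-\epsilon]$ and all real $N\ge1$,
\[
\left|\frac{E^{\mathrm{xc}}_{\mathrm{GC},N,s}(\mu)}{N^{1+s/d}}+C(s,d)\int_{\R^d}\rho^{1+s/d}(x)\,dx\right|\le KN^{-\kappa}.
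\]
\end{theorem}

In particular the normalized energies at $N\ge\widetilde N$ differ by at most $2K\widetilde N^{-\kappa}$. The bound in \cite[Thm. 1.4]{CP} is of order $1/\log\widetilde N$. Our argument uses the exact form of the Riesz cost, and we do not address the other costs discussed in the remarks of \cite{CP}.

\subsection{Strategy of the proof and plan of the paper}
\textbf{Section \ref{secprel}} restates the problem in terms of point processes. In \textbf{Section \ref{secgc}} we show that the grand-canonical energy equals the mean sum of the energies of cells of scale $\ell N^{-1/d}$, up to an error of order $\ell^{-\alpha}N^{1+s/d}$. On such cells $\rho$ is asymptotically constant, by Lebesgue's differentiation theorem. Letting $N\to\infty$ and then $\ell\to\infty$ gives the existence and the form of the limit, for all densities at once. In \textbf{Section \ref{seccan}} we fix the number of points at a cost $O(N)$, which completes the proof of Theorem \ref{main}. \textbf{Section \ref{secrate}} proves Theorem \ref{rate}. \textbf{Appendix \ref{appLO}} recalls the short proof of the Lieb-Oxford inequality, so that only textbook results are used without proof.

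\section{Preliminaries and notation}\label{secprel}
Put $p:=1+s/d$, and let $\cD$ be the set of nonnegative functions in $L^1\cap L^p(\R^d)$. A \emph{point process} is a random finite sum $X=\sum_i\delta_{x_i}$. We write $X(f)=\sum_if(x_i)$, and say that $X$ has \emph{intensity} $\rho$ if $\Ex X(f)=\int f\rho$ for all Borel $f\ge0$. For such $X$ and $0<t<d$, set
\[
F_t(X):=\Ex\sum_{i\ne j}\frac1{|x_i-x_j|^t},\qquad D_t(\rho,\sigma):=\iint\frac{\rho(x)\sigma(y)}{|x-y|^t}\,dx\,dy,\qquad \cE_t(X):=F_t(X)-D_t(\rho),
\]
where $D_t(\rho):=D_t(\rho,\rho)$. The Hardy-Littlewood-Sobolev inequality \cite[Thm. 4.3]{LL} says that $D_t$ is a bounded bilinear form on $L^{2d/(2d-t)}$. Since $1<\frac{2d}{2d-t}<1+\frac td$, it is bounded on $L^1\cap L^{1+t/d}$. For $\rho\in\cD$ define
\[
E(\rho):=\inf\{\cE_s(X):\ X\text{ has intensity }\rho\}.
\]
Conditioning on the number of points and listing them in uniformly random order, we see that
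\[
E^{\mathrm{xc}}_{\mathrm{GC},N,s}(\mu)=E(N\rho),
\]
and that $E^{\mathrm{xc}}_{N,s}(\mu)$ is the same infimum restricted to processes with exactly $N$ points.

\begin{lemma}\label{basic}
Let $\rho\in\cD$.
\begin{itemize}
\item[(a)] $\cE_s(X+Y)=\cE_s(X)+\cE_s(Y)$ for independent $X,Y$ with intensities in $\cD$. The functional $E$ is subadditive and nonpositive, and $E(\rho)\le\sum_AE(\rho1_A)$ for every countable family of disjoint Borel sets $A$.
\item[(b)] $E\big(\lambda^d\rho(x+\lambda\,\cdot)\big)=\lambda^sE(\rho)$ for $x\in\R^d$ and $\lambda>0$.
\item[(c)] $E$ is continuous on $\cD$ for the norm of $L^1\cap L^p$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $X,Y$ have intensities $\rho,\sigma$, the cross terms in $F_s(X+Y)$ and in $D_s(\rho+\sigma)$ both equal $2D_s(\rho,\sigma)$. This gives the additivity of $\cE_s$ and the subadditivity of $E$. A Poisson process has $\cE_s=0$, so $E\le0$. The last claim follows for finite families, by discarding the energy of the uncovered part, and then for countable ones by taking the limit.

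(b) Translate and dilate the process.

(c) Let $\tau\le\rho$ in $\cD$. From a process of intensity $\rho$, keep each point $x$ independently with probability $\tau(x)/\rho(x)$. The new process has intensity $\tau$, and $F_s$ has not increased. Together with (a), this gives
\[
0\le E(\tau)-E(\rho)\le D_s(\rho)-D_s(\tau).
\]
Comparing both $\rho$ and $\sigma$ with $\tau=\min\{\rho,\sigma\}$, we get $|E(\rho)-E(\sigma)|\le D_s(\rho)+D_s(\sigma)-2D_s(\tau)$. This tends to $0$ as $\sigma\to\rho$.
\end{proof}

\begin{lemma}[Lieb-Oxford inequality {\cite{LO}, \cite[Lem. 16]{LNP}}]\label{LO}
For $0<t<d$ there is a constant $L_t=L_t(d)$, locally bounded in $t$, such that every point process $X$ with intensity $\rho\in L^1\cap L^{1+t/d}$ satisfies
\[
\cE_t(X)\ge-L_t\int\rho^{1+t/d}.
\]
\end{lemma}
The proof is in Appendix \ref{appLO}. In particular $|E(\rho)|\le L_s\int\rho^p$.

A \emph{stationary tiling} is a random countable family $\Gamma$ of disjoint bounded open sets, called cells, such that each $x\in\R^d$ almost surely lies in a cell $Z(x)$, and $Z(x)-x$ has the same law as $Z:=Z(0)$. The event $\{y\in Z(x)\}$ is assumed jointly measurable in $x$, $y$ and the sample point. With Lemma \ref{basic}(c), this makes all integrands below measurable. We write $\ell\Gamma$ for the tiling dilated by $\ell>0$. For $\rho\in\cD$ and constants $c\ge0$ we set
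\[
G_\Gamma(\rho):=\Ex\sum_{A\in\Gamma}E(\rho1_A),\qquad e_\Gamma(c):=\Ex\,\frac{E(c1_Z)}{|Z|}\in[-L_sc^p,0].
\]

\section{Optimal constant for the grand-canonical problem}\label{secgc}
In this section we prove the grand-canonical part of Theorem \ref{main}.

\begin{proposition}\label{gc}
There is $C(s,d)>0$ such that $N^{-p}E(N\rho)\to-C(s,d)\int\rho^p$ for every $\rho\in\cD$, as $N\to\infty$ through the reals.
\end{proposition}

Fix $0<\alpha<\min\{s,1\}$ and put $q:=1+(s-\alpha)/d$. Since $1<q<p$, we have $\cD\subset L^q$.

\subsection{Construction of the tiling}
\begin{lemma}\label{tiling}
There is a stationary tiling $\Pi$ such that, for all $x,y\in\R^d$,
\[
\Prob(x\text{ and }y\text{ lie in the same cell})=\frac1{1+|x-y|^\alpha}.
\]
\end{lemma}
\begin{proof}
Let $du$ be the uniform measure on $\mathbb S^{d-1}$, normalized so that $\int|u\cdot x|\,du=|x|$. Take a Poisson process on $\mathbb S^{d-1}\times\R$ with intensity measure $du\,dt$, and for each of its points $(u,t)$ remove from $\R^d$ the hyperplane $\{z:u\cdot z=t\}$. This family of hyperplanes is locally finite and its law is translation invariant. Let $\Pi_0$ consist of the connected components of what remains. The pairs $(u,t)$ whose hyperplane meets the segment $[x,y]$ have measure $\int|u\cdot(x-y)|\,du=|x-y|$. So $x$ and $y$ share a cell with probability $e^{-|x-y|}$.

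To see that the cells are bounded, cover the sphere by finitely many caps $U_j$ of positive measure such that $u\cdot v\ge1/2$ for $u,v\in U_j$. Let $t_j$ be the least $t>0$ for which the process has a point in $U_j\times\{t\}$. It is an exponential random variable, and
\begin{equation}\label{radius}
\text{the cell of }0\text{ in }\Pi_0\text{ lies in the ball }B(0,R),\qquad R:=2\max_jt_j .
\end{equation}
Every cell contains a rational point, so by stationarity all cells are almost surely bounded.

The function $r\mapsto1/(1+r^\alpha)$ is completely monotone, since it is the completely monotone function $1/(1+r)$ composed with a positive function whose derivative is completely monotone. By Bernstein's theorem it is the Laplace transform of a positive measure on $[0,\infty)$; see \cite[Sec. XIII.4]{Fel} for both facts. It equals $1$ at $0$ and vanishes at infinity. Hence there is a random variable $T\in(0,\infty)$ with
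\begin{equation}\label{T}
\Ex\,e^{-rT}=\frac1{1+r^\alpha}\qquad(r\ge0).
\end{equation}
Take $T$ independent of $\Pi_0$, and set $\Pi:=T^{-1}\Pi_0$.
\end{proof}

\subsection{Splitting the cost}
\begin{lemma}\label{split}
For all $\rho\in\cD$ and $\ell>0$,
\[
G_{\ell\Pi}(\rho)-L_{s-\alpha}\,\ell^{-\alpha}\int\rho^q\ \le\ E(\rho)\ \le\ G_{\ell\Pi}(\rho).
\]
\end{lemma}
\begin{proof}
The upper bound follows from Lemma \ref{basic}(a). For the lower bound, note that $x,y$ share a cell of $\ell\Pi$ with probability $(1+\ell^{-\alpha}|x-y|^\alpha)^{-1}$. Therefore
\begin{equation}\label{identity}
\frac1{|x-y|^s}=\Ex\sum_{A\in\ell\Pi}1_A(x)1_A(y)\left(\frac1{|x-y|^s}+\frac{\ell^{-\alpha}}{|x-y|^{s-\alpha}}\right).
\end{equation}
Let $X$ have intensity $\rho$ and $F_s(X)<\infty$. First sum \eqref{identity} over the pairs of points of $X$ and average over $X$. Then, separately, integrate \eqref{identity} against $\rho(x)\rho(y)$. All terms are nonnegative and both totals are finite, so we may subtract the second from the first:
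\[
\cE_s(X)=\Ex\sum_{A\in\ell\Pi}\Big(\cE_s(X|_A)+\ell^{-\alpha}\,\cE_{s-\alpha}(X|_A)\Big).
\]
For each fixed $A$, the restriction $X|_A$ has intensity $\rho1_A$. Thus $\cE_s(X|_A)\ge E(\rho1_A)$ by definition, and $\cE_{s-\alpha}(X|_A)\ge-L_{s-\alpha}\int_A\rho^q$ by Lemma \ref{LO}. Sum over $A$ and take the infimum over $X$.
\end{proof}

\subsection{Freezing the density}
From now on $h:=N^{-1/d}$.
\begin{lemma}\label{freeze}
For every stationary tiling $\Gamma$ and every $\rho\in\cD$,
\[
\lim_{N\to\infty}N^{-p}\,G_{h\Gamma}(N\rho)=\int e_\Gamma(\rho(x))\,dx .
\]
\end{lemma}
\begin{proof}
Write the term of a cell $A$ as $\int_A|A|^{-1}E(N\rho1_A)\,dx$. Stationarity and Lemma \ref{basic}(b) give
\begin{equation}\label{window}
N^{-p}G_{h\Gamma}(N\rho)=N^{-p}\,\Ex\int\frac{E(N\rho1_{x+hZ})}{h^d|Z|}\,dx=\Ex\int\frac{E\big(\rho(x+h\,\cdot)1_Z\big)}{|Z|}\,dx .
\end{equation}
By Lebesgue's differentiation theorem, for almost every $x$ the function $\rho(x+h\,\cdot)$ tends to the constant $\rho(x)$ in $L^p_{\mathrm{loc}}$. As $Z$ is bounded, Lemma \ref{basic}(c) shows that the last integrand tends to $E(\rho(x)1_Z)/|Z|$. By Lemma \ref{LO} its absolute value is at most
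\[
\frac{L_s}{|Z|}\int_Z\rho^p(x+hy)\,dy .
\]
These majorants tend almost everywhere to $L_s\rho^p(x)$. Under $\Ex\int dx$, they and their limit all have the same integral $L_s\int\rho^p$. The generalized dominated convergence theorem therefore lets us pass to the limit in \eqref{window}.
\end{proof}

\subsection{Proof of Proposition \ref{gc}}
\textbf{Step 1.} \textit{The limit exists.} Apply Lemma \ref{split} to $N\rho$ at scale $h\ell$. Since $h^{-\alpha}N^q=N^p$,
\begin{equation}\label{sandwich}
0\le N^{-p}G_{h\ell\Pi}(N\rho)-N^{-p}E(N\rho)\le L_{s-\alpha}\,\ell^{-\alpha}\int\rho^q .
\end{equation}
By Lemma \ref{freeze} with $\Gamma=\ell\Pi$, the upper and lower limits of $N^{-p}E(N\rho)$ are finite and differ by at most the right-hand side. As $\ell$ is arbitrary, the limit $\Phi(\rho)$ exists, and
\begin{equation}\label{Phi}
0\le\int e_{\ell\Pi}(\rho(x))\,dx-\Phi(\rho)\le L_{s-\alpha}\,\ell^{-\alpha}\int\rho^q\qquad\text{for all }\ell>0 .
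\end{equation}

\textbf{Step 2.} \textit{Its value.} Let $Q_0:=[0,1]^d$ and define $C(s,d):=-\Phi(1_{Q_0})$. For $\rho=1_{Q_0}$, \eqref{Phi} reads $0\le e_{\ell\Pi}(1)+C(s,d)\le L_{s-\alpha}\ell^{-\alpha}$. By Lemma \ref{basic}(b), $e_{\ell\Pi}(c)=c^p\,e_{c^{1/d}\ell\Pi}(1)$ for $c>0$. Hence
\begin{equation}\label{const}
0\le e_{\ell\Pi}(c)+C(s,d)\,c^p\le L_{s-\alpha}\,\ell^{-\alpha}c^q\qquad\text{for all }c\ge0 .
\end{equation}
Insert this in \eqref{Phi} and let $\ell\to\infty$, to get $\Phi(\rho)=-C(s,d)\int\rho^p$.

\textbf{Step 3.} \textit{Its sign.} For $N=n^d$ with $n\in\N$, divide $Q_0$ into $N$ equal cubes and place one uniformly distributed point in each, independently. This process has intensity $N1_{Q_0}$ and $\cE_s=-N^pD_s(1_{Q_0})$. Thus $C(s,d)\ge D_s(1_{Q_0})>0$. \qed

\section{Optimal upper bound for a fixed number of marginals}\label{seccan}

\subsection{Bounded densities with compact support}
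We build a nearly optimal process that uses a fraction $\theta$ of the density, and use the remaining density to bring the number of points to $N$.

\begin{proposition}\label{can}
If the density $\rho$ of $\mu$ is bounded and compactly supported, then
\[
\limsup_{N\to\infty}N^{-p}E^{\mathrm{xc}}_{N,s}(\mu)\le-C(s,d)\int\rho^p .
\]
\end{proposition}
\begin{proof}
Fix $0<\theta<1$ and $\ell>0$. The constants in $O(\cdot)$ may depend on $\rho,\theta,\ell,s,d$. Let $\Gamma_\ell$ be the grid of cubes of side $\ell$, shifted uniformly at random. It is a stationary tiling.

\textbf{Step 1.} \textit{A process with small fluctuations.} Choose a position of the grid $h\Gamma_\ell$ for which $\sum_QE(\theta N\rho1_Q)$ is at most its mean. For each of the $O(N)$ cubes $Q$ that meet the support of $\rho$, choose a nearly optimal process $X_Q$ of intensity $\theta N\rho1_Q$ with $\cE_s(X_Q)\le0$. Take these processes independent. By Lemma \ref{basic}(a) we can arrange that $X:=\sum_QX_Q$, which has intensity $\theta N\rho$, satisfies
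\begin{equation}\label{energyX}
\cE_s(X)\le G_{h\Gamma_\ell}(\theta N\rho)+1 .
\end{equation}
The number $n_Q$ of points of $X_Q$ has $\Ex n_Q=O(1)$ and
\[
\Ex[n_Q(n_Q-1)]\le(\diam Q)^sF_s(X_Q)\le(\diam Q)^sD_s(\theta N\rho1_Q)=O(h^sN^2h^{2d-s})=O(1).
\]
By independence, for every bounded Borel function $f$,
\begin{equation}\label{var}
\Var X(f)\le\sup|f|^2\sum_Q\Ex n_Q^2=O(N)\sup|f|^2 .
\end{equation}

\textbf{Step 2.} \textit{Fixing the number of points.} Let $n:=X(1)$, and let $B$ be the event $\{n>N\}$. On $B$ we have $(1-\theta)n\le n-\Ex n$. So \eqref{var} gives
\[
\Ex[n^21_B]=O(N),\qquad \Ex[n1_B]\le N^{-1}\Ex[n^21_B]=O(1).
\]
The intensity $\tau$ of the process $1_BX$ therefore satisfies $\tau\le\theta N\rho$ and $\int\tau=O(1)$. If we discard all of $X$ on the event $B$, the number of missing points is $k:=N-n+n1_B\ge0$, and $\Var k=O(N)$. Put
\[
m:=\Ex k=(1-\theta)N+\int\tau,\qquad \nu:=\frac{(1-\theta)N\rho+\tau}{m}\le\frac{\rho}{1-\theta}.
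\]
Then $\nu$ is a probability density. Take $y_1,y_2,\ldots$ with density $\nu$, independent of each other and of $X$, and define
\[
Y:=1_{B^c}X+\sum_{j=1}^k\delta_{y_j}.
\]
This process has exactly $N$ points, and its intensity is $\theta N\rho-\tau+m\nu=N\rho$.

\textbf{Step 3.} \textit{The energy of $Y$.} The potential $\rho*|\cdot|^{-s}$ is bounded, so $V:=\nu*|\cdot|^{-s}$ is bounded uniformly in $N$. By \eqref{var} and the Cauchy-Schwarz inequality, the covariance of $k$ and $X(V)$ is $O(N)$. Putting back the discarded points can only increase $F_s$, so
\begin{align*}
F_s(Y)&\le F_s(X)+2\,\Ex[kX(V)]+\Ex[k^2]\,D_s(\nu)\\
&=F_s(X)+2D_s(\theta N\rho,m\nu)+D_s(m\nu)+O(N)\\
&=\cE_s(X)+D_s(N\rho+\tau)+O(N).
\end{align*}
Since $\tau\le N\rho$, we have $D_s(N\rho+\tau)-D_s(N\rho)\le3ND_s(\rho,\tau)=O(N)$. Hence
\[
E^{\mathrm{xc}}_{N,s}(\mu)\le\cE_s(Y)\le\cE_s(X)+O(N).
\]

\textbf{Step 4.} \textit{Conclusion.} As $p>1$, \eqref{energyX} and Lemma \ref{freeze} yield
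\[
\limsup_{N\to\infty}N^{-p}E^{\mathrm{xc}}_{N,s}(\mu)\le\int e_{\Gamma_\ell}(\theta\rho(x))\,dx .
\]
By Lemma \ref{basic}(b) and Proposition \ref{gc}, $e_{\Gamma_\ell}(c)=\ell^{-dp}E(c\ell^d1_{Q_0})\to-C(s,d)c^p$ as $\ell\to\infty$. Let $\ell\to\infty$, using dominated convergence, and then let $\theta\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{gc} gives the grand-canonical limit. It also gives the canonical lower bound, because $E^{\mathrm{xc}}_{N,s}(\mu)\ge E(N\rho)$.

For the upper bound, take $b$ large and put $\phi:=\min\{\rho,b\}1_{B(0,b)}$, $a:=\int\phi\in(0,1]$ and $M:=\lfloor aN\rfloor$. The function $N\rho-M\phi/a$ is nonnegative and has mass $N-M$. It is thus the intensity of $N-M$ independent, identically distributed points, and these have $\cE_s\le0$. Adding them independently to any $M$-point process of intensity $M\phi/a$ shows that $E^{\mathrm{xc}}_{N,s}(\mu)\le E^{\mathrm{xc}}_{M,s}(a^{-1}\phi\,dx)$. By Proposition \ref{can},
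\[
\limsup_{N\to\infty}N^{-p}E^{\mathrm{xc}}_{N,s}(\mu)\le-C(s,d)\,a^p\int(\phi/a)^p=-C(s,d)\int\phi^p .
\]
Let $b\to\infty$ and use monotone convergence. \qed

\section{Small oscillations property with a power rate}\label{secrate}
\begin{proof}[Proof of Theorem \ref{rate}]
Take $\alpha:=\min\{\epsilon,1\}/2$. Then $\Pi$ does not depend on $s$, and $L_s$, $L_{s-\alpha}$ are bounded for $s\in[\epsilon,d-\epsilon]$. Below, $K$ denotes constants that depend only on $\rho,d,\epsilon$. By \eqref{sandwich} and \eqref{const},
\[
\Big|N^{-p}E(N\rho)+C(s,d)\int\rho^p\Big|\le K\ell^{-\alpha}+|\Delta|,\qquad \Delta:=N^{-p}G_{h\ell\Pi}(N\rho)-\int e_{\ell\Pi}(\rho(x))\,dx .
\]
Let $Z$ be the cell of $0$ in $\ell\Pi$. By \eqref{window},
\[
\Delta=\Ex\int\frac{E(\rho(x+h\,\cdot)1_Z)-E(\rho(x)1_Z)}{|Z|}\,dx .
\]
By \eqref{radius}, the integrand vanishes unless $x$ is within distance $h\ell R/T$ of a face of one of the hyperrectangles. By Lemma \ref{LO}, both its supremum and its $L^1(dx)$ norm are at most $K$. Hence $|\Delta|\le K\,\Ex\min\{1,h\ell R/T\}$. From \eqref{T} we get $\Prob(T<t)\le e\,\Ex e^{-T/t}\le e\,t^\alpha$. The variable $R$ is independent of $T$ and has finite moments, so
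\[
\Ex\min\{1,h\ell R/T\}=\int_0^1\Prob(T<h\ell R/v)\,dv\le\frac{e\,\Ex R^\alpha}{1-\alpha}\,(h\ell)^\alpha .
\]
The total error is at most $K(\ell^{-\alpha}+(h\ell)^\alpha)$. Choose $\ell=N^{1/(2d)}$, and note that $\alpha/(2d)=\kappa$.
\end{proof}

\appendix
\section{The Lieb-Oxford bound}\label{appLO}
\begin{proof}[Proof of Lemma \ref{LO}]
We follow the argument of \cite[Lem. 16]{LNP}, which applies equally to a random number of points. It starts from the Fefferman-de la Llave formula \cite{FL}
\[
\frac1{|x-y|^t}=c_t\int_{\R^d}\int_0^\infty1_{B(z,r)}(x)1_{B(z,r)}(y)\,\frac{dr}{r^{d+t+1}}\,dz .
\]
This holds by scaling, with $c_t^{-1}=\int_{1/2}^\infty|B(0,r)\cap B(u,r)|\,r^{-d-t-1}dr$ for a unit vector $u$. Let $n$ be the number of points of $X$ in $B(z,r)$, and let $m:=\Ex n$. Then $\Ex[n(n-1)]\ge\max\{0,m^2-m\}=m^2-\min\{m,m^2\}$. Also $m\le\rho^*(z)r^d$, where $\rho^*(z):=\sup_{r>0}r^{-d}\int_{B(z,r)}\rho$. Therefore
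\[
\cE_t(X)\ge-c_t\int_{\R^d}\int_0^\infty\min\big\{\rho^*(z)r^d,\rho^*(z)^2r^{2d}\big\}\frac{dr}{r^{d+t+1}}\,dz=-c_t\Big(\frac1t+\frac1{d-t}\Big)\int(\rho^*)^{1+t/d}.
\]
The Hardy-Littlewood maximal theorem gives $\|\rho^*\|_{1+t/d}\le K_t\|\rho\|_{1+t/d}$, with $K_t$ locally bounded for $t>0$. Since $c_t$ is continuous in $t$, the lemma follows.
\end{proof}

\end{document}
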